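\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A converse to Cordes' theorem on compact commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the commutator of a multiplication operator and a Fourier multiplier is compact and not zero, both symbols are shown to oscillate slowly at infinity, at a rate controlled by the singular values. This gives the converse of Cordes' theorem for uniformly continuous symbols, and Schatten class characterizations for band-limited symbols and for spectral projections.
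\end{abstract}

\maketitle

\section{Introduction}

Functions of position seldom commute with functions of momentum, but they often do so modulo compact operators. This is what gives the algebras they generate a symbol and a Fredholm theory. The basic criterion was found by Cordes \cite{Co} in 1975; see Power \cite{Po} for the resulting $C^*$-algebras. The compactness of a commutator of the same kind is also the first step in Tartar's construction of $H$-measures \cite{Ta}.

We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$, and denote by $a(X)$ multiplication by $a$ and by $b(D)$ the Fourier multiplier with symbol $b$. The commutator
$$K(a,b)=a(X)b(D)-b(D)a(X)$$
makes sense for all tempered distributions $a,b\in\Sc'(\rn)$, as the form on Schwartz functions given by
\begin{equation}\label{def}
\begin{gathered}
\langle K(a,b)f,g\rangle=(a\otimes b)(W_{f,g}),\\
W_{f,g}(x,\xi)=e^{2\pi ix\cdot\xi}\hat f(\xi)\overline{g(x)}-e^{-2\pi ix\cdot\xi}f(x)\overline{\hat g(\xi)}.
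\end{gathered}
\end{equation}
We say that $K(a,b)$ is compact, or belongs to the Schatten class $S^p$, if this form is represented by such an operator on $L^2(\rn)$.

Let $CM$ be the algebra of bounded continuous functions $a$ for which
$$\lim_{|x|\to\infty}\ \sup_{|h|\le1}|a(x+h)-a(x)|=0.$$
These functions are uniformly continuous. Cordes' result reads as follows.

\begin{theorema}
If $a,b\in CM$, then $K(a,b)$ is compact.
\end{theorema}

A counterpart in Schatten classes was obtained recently by Frank \cite{Fr}, after work of Frank, Sukochev and Zanin \cite{FSZ} on homogeneous $b$. Here $\ell^p(L^2)$ is the space of functions whose $L^2$ norms over the unit lattice cubes form a sequence in $\ell^p$.

\begin{theoremb}
Let $1<p<\infty$ and $a,b\in L^1_\loc$. Then $K(a,b)\in S^p$ if $\nabla a,\nabla b\in L^p$ and $p>2n/(n+2)$, and also if $\nabla a,\nabla b\in\ell^p(L^2)$ and $p<2$.
\end{theoremb}

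Both theorems give sufficient conditions only. Necessary conditions are well understood when $b$ is a fixed homogeneous symbol, through the work of Uchiyama \cite{Uc}, Janson and Wolff \cite{JW}, and \cite{FSZ}. Those arguments rely on dilations and on the form of the kernel. When both symbols are unknown, the general results we are aware of concern exact commutation or positivity. For bounded functions on the line, $K(a,b)=0$ if and only if one symbol is constant or the two are periodic with reciprocal periods; see Busch, Schonbek and Schroeck \cite{BSS} and Herbst and Kriete \cite{HK}. Any converse of Theorem~A must therefore allow for exceptions. One might expect further exceptions, coming for instance from symbols that are only asymptotically periodic. To our knowledge it has not been decided whether these exist.

We show that they do not. Theorem~\ref{main} states that the symbols of a nonzero compact commutator are locally square integrable, and that their oscillations over unit cubes are dominated by its singular values. It also describes exactly which distributions occur as a symbol of a nonzero compact, or $S^p$, commutator. In Section~3 we deduce that, for bounded uniformly continuous symbols,
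$$K(a,b)\text{ is compact}\iff K(a,b)=0\ \text{ or }\ a,b\in CM.$$
We also obtain the converse of Theorem~B for band-limited symbols, and find all pairs of position and momentum projections whose commutator lies in $S^p$, $1\le p\le2$. For two arbitrary rough symbols our condition is necessary but not sufficient, as we explain at the end.

The main observation is that the matrix coefficients of $K(a,b)$ along modulations form an average of translates of $b$. By compactness this average vanishes at infinity, and it can be used in place of $b$. The new multiplier is smoothing enough for the Fr\'echet--Kolmogorov--Riesz theorem \cite{Yo}, which we need in the following form.

\begin{theoremc}
A bounded family of functions in $L^2(\rn)$, all supported in one ball, is precompact if $\|u(\cdot+t)-u\|_{L^2}\to0$ as $t\to0$, uniformly over the family.
\end{theoremc}

\section{Oscillation of the symbols of a compact commutator}

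Let $\tau_yf=f(\cdot-y)$, $M_\eta f=e^{2\pi i\eta\cdot x}f$ and $U_{y,\eta}=\tau_yM_\eta$. Then
\begin{equation}\label{cov}
U_{y,\eta}K(a,b)U_{y,\eta}^*=K(\tau_ya,\tau_\eta b).
\end{equation}
Consequently, for $\phi,\psi\in\Sc$ we have, in the sense of forms,
\begin{equation}\label{ave}
K(a*\phi,b*\psi)=\iint\phi(y)\psi(\eta)\,U_{y,\eta}K(a,b)U_{y,\eta}^*\,dy\,d\eta,
\end{equation}
and similarly when only one symbol is convolved. This way of smoothing the symbols is also used in \cite{FSZ,HK}. Conjugation by the Fourier transform turns $K(a,b)$ into $-K(b,a(-\,\cdot))$, so the two symbols play symmetric roles.

For $l\in\Z^n$ let $|l|=\max_i|l_i|$ and $Q_l=l+(-1,1)^n$. If $a\in L^2_\loc$, we denote its average over $Q_l$ by $a_{Q_l}$ and put
$$\om_a(l)=\|a-a_{Q_l}\|_{L^2(Q_l)}.$$
For a sequence $u$ on $\Z^n$ we write $u^{[r]}(l)=\max_{|j-l|\le r}|u(j)|$. Neighboring cubes overlap in a set of measure at least one, so $|a_{Q_j}-a_{Q_l}|\le\om_a(j)+\om_a(l)$ when $|j-l|\le1$. Summing along a lattice path gives
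\begin{equation}\label{chain}
\|a-a_{Q_l}\|_{L^2(Q_j)}\lesssim(1+|j-l|)\,\om_a^{[|j-l|]}(l),\qquad j,l\in\Z^n.
\end{equation}
In particular, $a$ is tempered when $\om_a$ is bounded.

Let $\|u\|_{(N)}$ be the supremum of $\sum_{l\in F}|u(l)|$ over sets $F$ with $N$ elements. Note that
\begin{equation}\label{max}
\|u^{[r]}\|_{(N)}\le(2r+1)^n\|u\|_{(N)}.
\end{equation}
For a compact operator $T$, let $\|T\|_{(N)}$ be the sum of its $N$ largest singular values. This is the supremum of $\sum_{i\le N}|\langle Tf_i,g_i\rangle|$ over orthonormal systems $\{f_i\}$ and $\{g_i\}$. An inequality between these norms that holds for all $N$ implies the corresponding inequality between $\ell^p$ and $S^p$ norms, $1\le p<\infty$; see \cite[Chapter 1]{Si}. Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}[{\rm(i)}]
\item Let $a,b\in\Sc'(\rn)$, and suppose that $K(a,b)$ is compact and not zero. Then $a,b\in L^2_\loc$, and there is a constant $C=C(a,b)$ such that
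$$\|\om_a\|_{(N)}+\|\om_b\|_{(N)}\le C\,\|K(a,b)\|_{(N)},\qquad N\ge1.$$
In particular, $\om_a$ and $\om_b$ vanish at infinity, and they belong to $\ell^p$ if $K(a,b)\in S^p$, $1\le p<\infty$.
\item Let $a\in L^2_\loc$, with $\om_a$ vanishing at infinity, and let $b\in\Sc$. Then $K(a,b)$ is compact and
$$\|K(a,b)\|_{(N)}\le C_b\,\|\om_a\|_{(N)},\qquad N\ge1.$$
It is not zero unless $a$ is constant or $b=0$.
\end{enumerate}
\end{theorem}

Thus a nonconstant $a\in\Sc'$ is a symbol of some nonzero compact commutator if and only if $a\in L^2_\loc$ and $\om_a\in c_0$. The same holds with $S^p$ and $\ell^p$.

We prove two lemmas first. Call a function $m$ \emph{admissible} if it is continuous, vanishes at infinity, is not identically zero, and $\check m$ has compact support. Such an $m$ is smooth with bounded derivatives, and has no nonzero period. For any $a\in L^2_\loc$ and $f\in C_c^\infty$, the function
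$$K(a,m)f=a\,(\check m*f)-\check m*(af)$$
belongs to $L^2$ and is supported in $\operatorname{supp}f+\operatorname{supp}\check m$. The first lemma uses a support argument like the one in \cite{HK}.

\begin{lemma}\label{rigid}
Let $m$ be admissible, and let $a\in L^2_\loc$ have $\om_a$ bounded. If $K(a,m)f=0$ for all $f\in C_c^\infty$, then $a$ is constant.
\end{lemma}

\begin{proof}
Since $\check m$ has compact support, the identity $\check m*(af)=a\,(\check m*f)$ extends to all smooth $f$. We take $f(x)=e^{2\pi ix\cdot\xi}$ and apply the Fourier transform, which gives
$$\big(m(\xi+\cdot)-m(\xi)\big)\,\hat a=0\qquad\text{for every }\xi\in\rn.$$
Hence every point in the support of $\hat a$ is a period of $m$. So $\hat a$ is supported at the origin and $a$ is a polynomial. By \eqref{chain} it grows at most linearly, say $a=c+v\cdot x$. Then $0=K(a,m)=\frac{i}{2\pi}(v\cdot\nabla m)(D)$. Thus $v$ is a period of $m$, and $v=0$.
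\end{proof}

The second lemma makes this quantitative, by the compactness argument familiar from Poincar\'e's inequality. Let $\nu_R(a)\in[0,\infty]$ be the supremum of $|\langle K(a,m)f,g\rangle|$ over $f,g\in C_c^\infty(B(0,R))$ of unit $L^2$ norm.

\begin{lemma}\label{coercive}
For each admissible $m$ there is an integer $R\ge1$ such that
$$\om_a(0)\le R\,\nu_R(a)+\tfrac12\,\om_a^{[R]}(0)\qquad\text{for all }a\in L^2_\loc.$$
\end{lemma}

\begin{proof}
Suppose not. For each $R$ we normalize a counterexample $a_R$ so that it has mean zero on $Q_0$ and
$$\om_{a_R}(0)=1,\qquad \nu_R(a_R)<1/R,\qquad \om_{a_R}(l)<2\quad(|l|\le R).$$
By \eqref{chain}, a subsequence converges weakly in $L^2$ of every ball to some $a\in L^2_\loc$ with $\om_a\le2$. All limits below are taken along this subsequence.

Fix $f\in C_c^\infty$ and let $u_R=\check m*(a_Rf)$. These functions are bounded in $L^2$ and supported in one ball. By Plancherel's theorem,
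$$\|u_R(\cdot+t)-u_R\|_{L^2}\le\sup_\xi\big|(e^{2\pi it\cdot\xi}-1)m(\xi)\big|\;\|a_Rf\|_{L^2}.$$
The supremum tends to zero with $t$, because $m$ vanishes at infinity. By Theorem~C, the weak convergence $u_R\to\check m*(af)$ is strong.

For large $R$, both $f$ and $K(a_R,m)f$ are supported in $B(0,R)$, so that $\|K(a_R,m)f\|_{L^2}\le\|f\|_{L^2}/R$. Therefore
\begin{equation}\label{strong}
a_R\,(\check m*f)=K(a_R,m)f+u_R\longrightarrow\check m*(af)\quad\text{in }L^2.
\end{equation}
The left side also converges weakly to $a\,(\check m*f)$. Hence $K(a,m)f=0$ for every $f$, and $a$ is constant by Lemma~\ref{rigid}.

On the other hand, $\check m\ne0$, so for each point $x_0$ there is an $f$ such that the continuous function $\check m*f$ does not vanish at $x_0$. Then \eqref{strong} shows that $a_R\to a$ strongly in $L^2$ near $x_0$. It follows that $\om_a(0)=\lim\om_{a_R}(0)=1$, a contradiction.
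\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with (i). Write $K=K(a,b)$. By symmetry it is enough to estimate $\om_a$.

Choose $f,g\in C_c^\infty$ with $\langle Kf,g\rangle\ne0$, and define
$$m(\xi)=\langle KM_\xi f,M_\xi g\rangle.$$
This function is continuous and $m(0)\ne0$. It vanishes at infinity, since $M_\xi f\to0$ weakly and $K$ is compact. By \eqref{cov} we have $m(\xi)=\langle K(a,b(\cdot+\xi))f,g\rangle$, and then \eqref{def} gives $m=b*\psi$, where
$$\psi(-\eta)=\hat f(\eta)\,\widehat{a\bar g}(-\eta)-\overline{\hat g(\eta)}\,\widehat{af}(\eta).$$
Each term is the product of the Fourier transforms of a test function and of a compactly supported distribution. So $\check\psi\in C_c^\infty$, and $\check m=\check b\,\check\psi$ has compact support. Thus $m$ is admissible. Let $R$ be the integer given by Lemma~\ref{coercive}, and put
$$\beta(l)=\big\|\one_{B(l,R+1)}\,K\,\one_{B(l,R+1)}\big\|_{L^2\to L^2}\le\|K\|.$$

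Let $\phi\ge0$ be smooth, supported in the unit ball and of integral one. For $0<\ep<1$ put $\phi_\ep=\ep^{-n}\phi(\cdot/\ep)$ and $a_\ep=a*\phi_\ep$. This is a smooth function of polynomial growth. Modulations preserve supports, so \eqref{ave} shows that
$$\nu_R\big(a_\ep(\cdot+l)\big)\le\|\psi\|_{L^1}\,\beta(l).$$
With $C_0=R\|\psi\|_{L^1}$, Lemma~\ref{coercive} gives $\om_{a_\ep}\le C_0\beta+\frac12\om_{a_\ep}^{[R]}$ on $\Z^n$. After $I$ iterations,
$$\om_{a_\ep}(l)\le C_0\sum_{i=0}^{I-1}2^{-i}\beta^{[iR]}(l)+2^{-I}\om_{a_\ep}^{[IR]}(l).$$
The last term tends to zero as $I\to\infty$, because $a_\ep$ grows polynomially. Hence
\begin{equation}\label{sigma}
\om_{a_\ep}(l)\le\sigma(l):=C_0\sum_{i=0}^\infty2^{-i}\beta^{[iR]}(l)<\infty,
\end{equation}
and $\sigma$ does not depend on $\ep$.

Now we let $\ep\to0$. If $\rho\in C_c^\infty(Q_l)$ has integral one, then $\int a_\ep\rho$ converges, and it differs from $(a_\ep)_{Q_l}$ by at most $\|\rho\|_{L^2}\sigma(l)$. So $a_\ep$ stays bounded in $L^2(Q_l)$. By weak compactness, $a\in L^2(Q_l)$ and $\om_a(l)\le\sigma(l)$. Together with \eqref{max}, this yields
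$$\|\om_a\|_{(N)}\le C_0\sum_{i=0}^\infty2^{-i}(2iR+1)^n\|\beta\|_{(N)}\lesssim\|\beta\|_{(N)}.$$
To estimate $\beta$, split $\Z^n$ into the cosets of $(2R+3)\Z^n$. Within one coset the balls $B(l,R+1)$ are disjoint, so unit vectors supported in them are orthonormal. Therefore $\|\beta\|_{(N)}\le(2R+3)^n\|K\|_{(N)}$, and the inequality in (i) follows. Since $\|K\|_{(N)}=o(N)$, the sequence $\om_a$ vanishes at infinity.

We turn to (ii). Here $K(a,b)$ has the kernel $(a(x)-a(y))\check b(x-y)$. Let $P_l=l+[0,1)^n$. For $j\in\Z^n$, let $T_j$ be the operator with kernel
$$(a(x)-a(y))\sum_l\one_{P_{l+j}}(x)\one_{P_l}(y).$$
It is an orthogonal sum over $l$ of operators of rank at most two. By \eqref{chain}, their Hilbert--Schmidt norms are $\lesssim(1+|j|)\,\om_a^{[|j|]}(l)$. Thus $T_j$ is compact and
$$\|T_j\|_{(N)}\lesssim(1+|j|)^{n+1}\|\om_a\|_{(N)}.$$
Take $\chi\in C_c^\infty$ equal to one on $Q_0$, and let $b_j$ be the Fourier transform of $\check b\,\tau_j\chi$. The norms $\|b_j\|_{L^1}$ decrease faster than any power of $|j|$. The kernel of $T_j$ vanishes unless $x-y\in Q_j$, so a comparison of kernels gives
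$$K(a,b)=\sum_j\int b_j(\xi)\,M_\xi T_jM_{-\xi}\,d\xi.$$
The integrals and the sum converge in operator norm. This proves compactness and the stated bound.

Finally, if $b\ne0$, choose $\psi$ with $\check\psi\in C_c^\infty$ such that $m=b*\psi$ is not zero. Then $m$ is admissible. If $K(a,b)=0$, then $K(a,m)=0$ by \eqref{ave}, and $a$ is constant by Lemma~\ref{rigid}.
\end{proof}

\section{Characterizations for regular symbols and for projections}

We now pass from oscillations to derivatives. Let $\phi\in\Sc$ have integral one, and suppose that $\om_a$ is bounded. Subtract $a_{Q_l}$ from $a$, split the convolution integral into cubes, and apply the Cauchy--Schwarz inequality and \eqref{chain}. This gives
\begin{equation}\label{moll}
\sup_{Q_l}|\nabla(a*\phi)|+\sup_{Q_l}|a*\phi-a_{Q_l}|\le C_\phi\sum_{r=0}^\infty(1+r)^{-n-2}\,\om_a^{[r]}(l).
\end{equation}
The right side belongs to $c_0$, or to $\ell^p$, whenever $\om_a$ does. The converse of Cordes' theorem follows.

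\begin{theorem}\label{cordes}
Let $a$ and $b$ be bounded and uniformly continuous on $\rn$. Then $K(a,b)$ is compact if and only if $K(a,b)=0$ or $a,b\in CM$.

Moreover, let $\mathcal A$ and $\mathcal B$ be linear spaces of such functions. If all the commutators $K(a,b)$, $a\in\mathcal A$, $b\in\mathcal B$, are compact and at least one is not zero, then $\mathcal A,\mathcal B\subseteq CM$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~A. If $K(a,b)$ is compact and not zero, then $\om_a\in c_0$ by Theorem~\ref{main}. By \eqref{moll}, $\nabla(a*\phi_\ep)$ vanishes at infinity, so $a*\phi_\ep\in CM$. These functions converge uniformly to $a$, and $CM$ is closed under uniform limits. Hence $a\in CM$, and likewise $b\in CM$.

For the second statement, fix $a_0\in\mathcal A$ and $b_0\in\mathcal B$ with $K(a_0,b_0)\ne0$, so that $a_0\in CM$. Given $a\in\mathcal A$, one of $K(a,b_0)$ and $K(a+a_0,b_0)$ is not zero. In both cases $a\in CM$. The space $\mathcal B$ is treated in the same way.
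\end{proof}

On the line, the list of compact commutators with bounded uniformly continuous symbols is therefore complete: one symbol is constant, or the two have reciprocal periods, or both belong to $CM$.

\medskip

\noindent{\bf Remark.} Uniform continuity is a natural assumption here, since it is forced on any $a\in L^\infty$ for which $K(a,b)$ is compact for all $b\in CM$. Suppose otherwise. Then $\|\tau_{h_k}a-a\|_\infty>\delta>0$ for some $h_k\to0$. With $e_k(\xi)=e^{-2\pi ih_k\cdot\xi}$, there are unit vectors $f_k$ such that $\|K(a,e_k)f_k\|_{L^2}>\delta$. Take $\Lambda_k\ge k$ so large that $\hat f_k$ and $\widehat{af_k}$ have norm less than $1/k$ outside $B(0,\Lambda_k)$. Let $\chi\in C_c^\infty$ equal one on the unit ball, and put $b=\sum_k\tau_{\xi_k}\big(e_k\,\chi(\cdot/\Lambda_k)\big)$, with the $\xi_k$ chosen so that the terms have disjoint supports going to infinity. Then $b\in CM$ and $M_{\xi_k}f_k\to0$ weakly, but $\|K(a,b)M_{\xi_k}f_k\|_{L^2}\ge\delta-O(1/k)$. This contradicts compactness.

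\medskip

Next we show that the gradient condition of Theorem~B is necessary, up to a summand in $\ell^p(L^2)$.

\begin{theorem}\label{schatten}
Let $1<p<\infty$ and $a,b\in\Sc'$. If $K(a,b)\in S^p$ is not zero, then $a=a_1+a_2$, where $a_1$ is smooth, $\nabla a_1\in L^p\cap\ell^p(L^2)$ and $a_2\in\ell^p(L^2)$. The same holds for $b$.

If $\hat a$ and $\hat b$ have compact support, then $K(a,b)\in S^p$ if and only if $K(a,b)=0$ or $\nabla a,\nabla b\in L^p$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, $\om_a\in\ell^p$. The first statement follows from \eqref{moll}, with $a_1=a*\phi$ and $a_2=a-a*\phi$.

If $\hat a$ has compact support, choose $\hat\phi=1$ near this support and near the origin. Then $a=a_1$, which proves necessity. Conversely, if $\nabla a\in L^p$, then $\nabla a=(\nabla a)*\phi$ also belongs to $\ell^p(L^2)$, by H\"older's inequality on unit cubes and Young's inequality on $\Z^n$. The same is true of $\nabla b$, and Theorem~B applies.
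\end{proof}

At the other extreme of regularity are the spectral projections of position and momentum. Call a measurable set $A$ \emph{thin} if $|A\cap Q_l|\to0$ as $|l|\to\infty$. Replacing $A$ or $B$ by its complement only changes the sign of $K(\one_A,\one_B)$.

\begin{theorem}\label{proj}
Let $A,B\subseteq\rn$ be measurable, and assume $K=K(\one_A,\one_B)\ne0$.
\begin{enumerate}[{\rm(i)}]
\item If $K$ is compact, then each of $A$ and $B$ is thin or has thin complement.
\item Let $1\le p\le2$. Then $K\in S^p$ if and only if, after replacing $A$ or $B$ or both by their complements if necessary,
$$\sum_l\big(|A\cap Q_l|^{p/2}+|B\cap Q_l|^{p/2}\big)<\infty.$$
\end{enumerate}
In particular, $K$ is Hilbert--Schmidt exactly when each of the two sets has finite measure or has a complement of finite measure.
\end{theorem}

\begin{proof}
For (i) it is enough, by symmetry, to treat $B$. Let $\theta_l=|B\cap Q_l|/|Q_l|$, so that
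\begin{equation}\label{theta}
\om_{\one_B}(l)^2=2^n\theta_l(1-\theta_l).
\end{equation}
By Theorem~\ref{main} this tends to zero, and so do the differences of $\theta_l$ at neighboring lattice points. If $n\ge2$, the lattice points outside a cube form a connected set. Hence $\theta_l\to0$ or $\theta_l\to1$, as claimed.

If $n=1$, we must exclude different limits at $+\infty$ and $-\infty$. In that case, after taking a complement, $s=\one_B-\one_{(0,\infty)}$ satisfies $\|s\|_{L^2(Q_l)}\to0$. Let $I$ be a bounded interval. For $f$ supported in $I$, the Sobolev inequality on each $Q_l$ gives $\sum_l\sup_{Q_l}|\hat f|^2\le C_I\|f\|_{L^2}^2$. Therefore the part of $s(D)\one_I$ that comes from $|\xi|>\Lambda$ has norm tending to zero as $\Lambda\to\infty$. The remaining part is Hilbert--Schmidt, so $s(D)\one_I$ is compact. It follows that $\one_IL\one_I$ is compact for every $I$, where $L=K(\one_A,\one_{(0,\infty)})$. Off the diagonal, $L$ has the kernel
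$$\frac{i}{2\pi}\,\frac{\one_A(x)-\one_A(y)}{x-y}.$$

Since $K\ne0$, both $A$ and its complement have points of density. By continuity, for every small $r$ there is a point $x_r$ between two fixed such points with $|A\cap[x_r,x_r+r]|=r/2$. Choose $F_r\subseteq[x_r+2r,x_r+3r]$ of measure $r/2$, contained either in $A$ or in its complement. Let $E_r$ be the part of $[x_r,x_r+r]$ that lies in the other of these two sets. Then
$$|\langle L\one_{E_r},\one_{F_r}\rangle|\ge\frac{|E_r||F_r|}{6\pi r}=\frac1{12\pi}\|\one_{E_r}\|_{L^2}\|\one_{F_r}\|_{L^2}.$$
All these sets lie in one bounded interval $I$, and $\one_{E_r}/\|\one_{E_r}\|_{L^2}\to0$ weakly as $r\to0$. This contradicts the compactness of $\one_IL\one_I$, and proves (i).

If $K\in S^p$, we may now assume that $A$ and $B$ are thin. By \eqref{theta}, $\om_{\one_B}(l)$ is comparable to $|B\cap Q_l|^{1/2}$ for large $|l|$, and similarly for $A$. So Theorem~\ref{main} gives the necessity in (ii). Sufficiency follows from the theorem of Birman and Solomyak \cite{BS}, see also \cite[Chapter 4]{Si}, which states that $a(X)b(D)\in S^p$ whenever $a,b\in\ell^p(L^2)$ and $p\le2$.
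\end{proof}

The case $p=1$ of Theorem~\ref{main} also determines the trace. For positive commutators of bounded functions on the line, the formula below can be found in \cite{HK}.

\begin{corollary}\label{trace}
Let $a,b\in\Sc'$, and suppose that $K=K(a,b)$ is of trace class and not zero. If $n\ge2$, then $\tr K=0$. If $n=1$, then the limits $a_\pm=\lim_{l\to\pm\infty}a_{Q_l}$ and $b_\pm=\lim_{l\to\pm\infty}b_{Q_l}$ exist, and
$$\tr K=\frac{i}{2\pi}(a_+-a_-)(b_+-b_-).$$
\end{corollary}

\begin{proof}
We have $\om_a,\om_b\in\ell^1$, so the limits exist when $n=1$. By \eqref{ave} and \eqref{moll}, passing to $a*\phi$ and $b*\phi$ changes neither the trace nor these limits. We may thus assume that $a$ and $b$ are smooth, with $\nabla a,\nabla b\in L^1$.

Let $g\in\Sc$ have unit $L^2$ norm. The Schwartz function $W=W_{g,g}$ has integral zero in $x$ for each $\xi$, and in $\xi$ for each $x$. Hence $W=\sum_{j,k}\partial_{x_j}\partial_{\xi_k}V_{jk}$ for some Schwartz functions $V_{jk}$, and
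$$\iint V_{jk}=\iint x_j\xi_k\,W=\langle K(x_j,\xi_k)g,g\rangle=\frac{i}{2\pi}\delta_{jk}.$$
We compute the trace with the states $U_{y,\eta}g$. By \eqref{def}, \eqref{cov}, an integration by parts and Fubini's theorem,
$$\tr K=\iint\langle KU_{y,\eta}g,U_{y,\eta}g\rangle\,dy\,d\eta=\frac{i}{2\pi}\int\nabla a\,dx\cdot\int\nabla b\,d\xi.$$
For $n=1$ this is the stated formula. For $n\ge2$, the continuous functions $\widehat{\partial_ja}$ satisfy $\xi_k\widehat{\partial_ja}=\xi_j\widehat{\partial_ka}$. Letting $\xi\to0$ along the $k$-th axis, with $k\ne j$, gives $\int\partial_ja=0$.
\end{proof}

Theorem~\ref{main} does not characterize all pairs of rough symbols with compact commutator, and no condition on $\om_a$ and $\om_b$ alone can do so. For $a=\one_{[0,1]}$ and $b=\one_{(0,\infty)}$ both sequences are finitely supported, yet the proof of Theorem~\ref{proj} shows that $K(a,b)$ is not compact. If $a$ is replaced by a function in $C_c^\infty(0,1)$ with the same integral and the same $L^2$ norm, then $\om_a$ is unchanged and the commutator becomes Hilbert--Schmidt. What is missing is the interaction of the small scales of one symbol with the large scales of the other. For projections, Theorem~\ref{proj} shows that this plays no role in $S^p$ when $1\le p\le2$. We do not know what happens beyond that range.

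\begin{question}
If $A$ and $B$ are thin and $K(\one_A,\one_B)$ is compact, must the product $\one_A(X)\one_B(D)$ be compact?
\end{question}

The proof of Theorem~\ref{main} averages operators, and so it depends on the triangle inequality. This leaves out the smallest Schatten classes.

\begin{question}
If $0<p<1$ and $K(a,b)\in S^p$ is not zero, do $\om_a$ and $\om_b$ belong to $\ell^p$?
\end{question}

\end{document}
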